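\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\RR{\mathcal{R}}
\def\II{\mathscr{I}}
\def\KK{\mathcal{K}}
\def\A{\mathsf{A}}
\def\dd{\mathsf{d}}
\def\bb{\mathfrak{b}}
\def\one{\mathbf{1}}

\begin{document}

\title[Weights and entangled dilations]{Weighted norm inequalities for general entangled dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every translation invariant basis of axis-parallel rectangles in $\R^d$ which is stable under one contracting diagonal dilation is a Muckenhoupt basis: its maximal operator is bounded on $L^p(w)$ if and only if $w$ satisfies the $A_p$ condition over that basis. For every multi-parameter group of diagonal dilations containing a contraction, we then show that the associated Ricci--Stein singular integrals, linear or multilinear, are bounded for the whole class of adapted multilinear weights. For bilinear Calder\'on--Zygmund operators associated with Zygmund dilations we obtain genuinely bilinear weighted boundedness and compactness, under a kernel decay which is shown to be optimal. The core of the proof is a reverse H\"older inequality on arbitrary unions of rectangles.
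\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Muckenhoupt \cite{Muc} characterized the weights for the Hardy--Littlewood maximal operator by the $A_p$ condition over cubes. The condition over all rectangles plays the same role in the product theory. Between these two theories lie the \emph{entangled dilations}
\begin{equation}\label{eq:dil}
(x_1,\dots,x_d)\mapsto \big(2^{\lambda_1(t)}x_1,\dots,2^{\lambda_d(t)}x_d\big),\qquad t\in\R^k,
\end{equation}
where $\lambda=(\lambda_1,\dots,\lambda_d):\R^k\to\R^d$ is linear and injective. Their singular integrals were studied on $L^2$ by Nagel and Wainger \cite{NW} and on $L^p$ by Ricci and Stein \cite{RS}. Unweighted estimates can be reduced to the product theory. Weighted estimates cannot, since the natural weights are tested on fewer rectangles and form a larger class.

For the Zygmund dilations $\lambda(t)=(t_1,t_2,t_1+t_2)$, a weighted theory was built by Fefferman and Pipher \cite{FP}; see also \cite{JT} for the maximal operator. Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} extended it to non-convolution operators. They observed that no weighted theory seems to be available for the general groups \eqref{eq:dil}. More recently, Foster, Li and Martikainen \cite{FLM} treated flag weights, for which the maximal operator can be handled by iteration, and Martikainen \cite{Mar} proved Zygmund's conjecture on unweighted endpoint bounds. For general bases, weighted bounds for the maximal operator have been reduced to other weighted estimates, such as Tauberian conditions \cite{Per,HLP}. The difficulty is to derive those from the $A_p$ condition.

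A second problem concerns multilinear operators. Weighted estimates under a joint condition on a tuple of weights were proved in \cite{LOPTT} in one parameter and in \cite{LMV} on product spaces. Airta, Li and Martikainen \cite{ALM} obtained unweighted bounds for bilinear operators associated with Zygmund dilations and left the weighted ones open. For this reason the bilinear compact $T1$ theorem of Cao, Chen, Li, Liao, Yabuta and Zhang \cite{CCLLYZ} is unweighted, unlike their linear one.

This paper addresses both problems. A rectangle has \emph{scale} $v\in\R^d$ if its sides are parallel to the axes and have lengths $2^{v_1},\dots,2^{v_d}$. For a nonempty set $\Gamma\subset\R^d$, let $\B_\Gamma$ be the basis of all rectangles with scale in $\Gamma$. We call $\Gamma$ \emph{admissible} if
\[
\Gamma-a\subset\Gamma\qquad\text{for some } a\in(0,\infty)^d .
\]
Every homothecy invariant basis of axis-parallel rectangles arises from an admissible set. The subspace $V=\lambda(\R^k)$ is admissible exactly when the group \eqref{eq:dil} contains a contraction, that is, when $\B_V$ contains rectangles of arbitrarily small diameter. We write $Z$ for the subspace of the Zygmund dilations. Put
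\[
M_\Gamma(f_1,\dots,f_n):=\sup_{R\in\B_\Gamma}\one_R\prod_{j=1}^n\langle |f_j|\rangle_R,
\qquad
[w]_{A_{p,\Gamma}}:=\sup_{R\in\B_\Gamma}\langle w\rangle_R\langle w^{1-p'}\rangle_R^{p-1}.
\]
Throughout, $\vec p\in(1,\infty]^n$ and $\frac1p=\sum_j\frac1{p_j}>0$. A tuple $\vec w=(w_1,\dots,w_n)$ of positive functions, with product $w$, belongs to $A_{\vec p,\Gamma}$ if
\[
\sup_{R\in\B_\Gamma}\langle w^p\rangle_R^{1/p}\prod_{j=1}^n\langle w_j^{-p_j'}\rangle_R^{1/p_j'}<\infty .
\]
We are interested in the inequality
\begin{equation}\label{eq:main}
\|T(f_1,\dots,f_n)\,w\|_{L^p}\lesssim\prod_{j=1}^n\|f_jw_j\|_{L^{p_j}}
\end{equation}
for bounded compactly supported functions $f_j$.

Our first main result is the following.

\begin{theorem}\label{thm:max}
Let $\Gamma\subset\R^d$ be admissible. For $1<p<\infty$, the operator $f\mapsto M_\Gamma f$ is bounded on $L^p(w)$ if and only if $w\in A_{p,\Gamma}$. More generally, \eqref{eq:main} holds for $T=M_\Gamma$ if and only if $\vec w\in A_{\vec p,\Gamma}$.
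\end{theorem}

To our knowledge the linear statement is new already for the rectangles in $\R^4$ with sides $s,t,st,st^2$. The second main result gives the corresponding theory of singular integrals, including the linear case $n=1$.

\begin{theorem}\label{thm:RS}
Assume that $V=\lambda(\R^k)$ is admissible. Let $T$ be an $n$-linear Ricci--Stein operator associated with \eqref{eq:dil} (cf.\ Definition \ref{def:RS}). Then \eqref{eq:main} holds for all $\vec p$ and all $\vec w\in A_{\vec p,V}$.
\end{theorem}

The third concerns the non-convolution operators of \cite{ALM,CCLLYZ}. Their kernels are only H\"older continuous, and decay with an exponent $\vartheta\in(0,2]$ away from the Zygmund manifold.

\begin{theorem}\label{thm:Z}
For BCZZ operators (cf.\ Definition \ref{def:BCZZ}) the following hold.
\begin{enumerate}
\item[(a)] Suppose that $T$ is a BCZZ operator of decay $\vartheta$ for every $\vartheta<2$, which is the case if it has decay $2$. Then \eqref{eq:main} holds for all $\vec p$ and all $\vec w\in A_{\vec p,Z}$.
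\item[(b)] For every $\vartheta\in(0,2)$ there are a BCZZ operator of decay $\vartheta$ and $\vec w\in A_{(3,3),Z}$ for which \eqref{eq:main} fails.
\end{enumerate}
\end{theorem}

The H\"older exponents in (a) are arbitrary. The threshold $\vartheta=2$ is the bilinear counterpart of the linear threshold found in \cite{HLMV}.

\begin{corollary}\label{cor:cpt}
Let $T$ and $\vec w$ be as in Theorem \ref{thm:RS} or Theorem \ref{thm:Z}(a), with all $p_j<\infty$. If $T$ is compact from $\prod_jL^{p_j}$ to $L^p$, then it is compact from $\prod_jL^{p_j}(w_j^{p_j})$ to $L^p(w^p)$.
\end{corollary}

By \cite[Theorem 1.2]{CCLLYZ}, a BCZZ operator satisfying the hypotheses (B1)--(B4) of that paper is compact from $L^{p_1}\times L^{p_2}$ to $L^p$ for $1<p_1,p_2<\infty$. For $\vartheta=2$, that theorem therefore holds with all weights in $A_{\vec p,Z}$.

We do not seek sharp dependence on the weights, and we do not treat groups without a contraction.

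\subsection{Proof strategy of Theorem \ref{thm:max}}
The classical arguments for rectangles restrict the weight to lines or planes. For a general $\Gamma$, the $A_p$ condition does not pass to the slices that would be needed. We replace slicing by the following inequality.

\begin{theorem}\label{thm:RH}
Let $\Gamma$ be admissible and $w\in A_{\infty,\Gamma}:=\bigcup_pA_{p,\Gamma}$. There are $r>1$ and $C$ such that
\[
\int_\Omega w^r\,dx\le C|\Omega|
\]
whenever $\Omega$ is a countable union of rectangles $R\in\B_\Gamma$ with $\langle w\rangle_R\le1$.
\end{theorem}

The danger is that $w$ is large on a set which is thin in each rectangle but not in their union, because the rectangles overlap much less there than elsewhere. We start from an extremal set of this kind and enlarge it inside each rectangle. Extremality forces the overlap to grow. Two dyadic rectangles can cross in only $2^d$ ways, and each enlargement eliminates one of them as a source of further growth. So the process stops after boundedly many steps, which bounds $w$ on the initial set.

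\subsection{Proof strategy of Theorems \ref{thm:RS} and \ref{thm:Z}}
We say that an $n$-linear operator $T$ is \emph{$\Gamma$-dominated} if, for all $F_0,\dots,F_n\in A_{\infty,\Gamma}$ and all bounded compactly supported $f_j$ with $|f_j|\le F_j$,
\[
\Big|\int T(f_1,\dots,f_n)f_0\,dx\Big|\le C\int F_0\cdots F_n\,dx .
\]
Here and below, constants depend on a weight $F\in A_{\infty,\Gamma}$ only through an exponent $q$ and an upper bound for $[F]_{A_{q,\Gamma}}$. They depend on $\Gamma$ only through $d$ and $a$.

\begin{theorem}\label{thm:dom}
If $\Gamma$ is admissible and $T$ is $\Gamma$-dominated, then \eqref{eq:main} holds for all $\vec p$ and all $\vec w\in A_{\vec p,\Gamma}$.
\end{theorem}

Thanks to Theorem \ref{thm:RH}, domination follows from an \emph{unweighted} estimate.

\begin{theorem}\label{thm:transfer}
Let $\Gamma$ be admissible and $F_0,\dots,F_n\in A_{\infty,\Gamma}$. There are $r\in(1,2)$, $\eta\in(0,1)$ and $C$ with the following property. Let $\{R\}$ be a countable family of rectangles, repetitions allowed, and let $\mu\ge1$. Assume that each $R$ lies in some $\widetilde R\in\B_\Gamma$ with $|\widetilde R|=\mu|R|$. Let $\Lambda_R$ be $(n+1)$-linear forms such that $\Lambda_R(\vec f)$ depends only on the restrictions of $f_0,\dots,f_n$ to $R$, and
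\begin{equation}\label{eq:U}
\Big\|\sum_R|\Lambda_R(\vec f)|\frac{\one_R}{|R|}\Big\|_{L^{r/(n+1)}}\le\mathcal N\prod_{j=0}^n\|f_j\|_{L^r}.
\end{equation}
Then, whenever $|f_j|\le F_j$ for all $j$,
\[
\sum_R|\Lambda_R(\vec f)|\le C\mathcal N\mu^{n-\eta}\int F_0\cdots F_n\,dx .
\]
\end{theorem}

The hypothesis \eqref{eq:U} can be checked with the strong maximal operator and product square functions, although these need not be bounded with our weights.

The paper is organized as follows. Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:def} defines the operators. Theorem \ref{thm:RH} is proved in Section \ref{sec:RH}. Theorems \ref{thm:max}, \ref{thm:dom} and \ref{thm:transfer} are deduced in Section \ref{sec:max} and applied to dyadic shifts in Section \ref{sec:shift}. Sections \ref{sec:RS}, \ref{sec:Z} and \ref{sec:cpt} prove Theorem \ref{thm:RS}, Theorem \ref{thm:Z} and Corollary \ref{cor:cpt}.

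\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item $\N=\{0,1,\dots\}$, $[d]=\{1,\dots,d\}$ and $\langle f\rangle_R=|R|^{-1}\int_Rf$.
\item For $R=R_1\times\dots\times R_d$ and $I\subset[d]$, we put $R_I=\prod_{i\in I}R_i$ and $x_I=(x_i)_{i\in I}$. The concentric triple of $R$ is $3R$.
\item The operations $\lfloor v\rfloor$, $v\vee v'$ and $v_\pm$ act coordinatewise.
\item $M$ is the strong maximal operator. By iteration of the Fefferman--Stein inequality, it is bounded on $L^q$ and on $L^q(\ell^s)$ for $1<q,s<\infty$.
\item $M^I$ is the maximal operator over dyadic rectangles in the variables $x_I$, with $M^\emptyset f=|f|$. Its norm on $L^2$ is at most $2^d$.
\item $E^i_u$ is the conditional expectation in $x_i$ onto the dyadic intervals of length $2^u$, and $\Delta^i_u=E^i_{u-1}-E^i_u$.
\end{itemize}
If a set $E$ has density at least $\frac12$ in each member of a countable family of rectangles with union $\Omega$, then the $L^2$ bound for $M$ gives
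\begin{equation}\label{eq:halo}
|\Omega|\lesssim|E\cap\Omega| .
\end{equation}

For a rectangle $R$ of scale $v$, let $\D(R)$ consist of the rectangles in its partitions into rectangles of scale $v-\lfloor la\rfloor$, $l\in\N$. These partitions are nested and their mesh tends to $0$. Each $Q\in\D(R)\setminus\{R\}$ has a parent of measure at most $C_a|Q|$.

\subsection{Weights}
\begin{lemma}\label{lem:w}
Let $\Gamma$ be admissible and $w\in A_{p,\Gamma}$.
\begin{enumerate}
\item[(a)] Let $D>0$. If two rectangles meet and their scales are within $D$ of the same point of $\Gamma$, then the averages of $w$ on them are comparable. Moreover $w\in A_{p,\Gamma_D}$, where $\Gamma_D$ is the $D$-neighbourhood of $\Gamma$.
\item[(b)] There is $q>1$ such that $w^q\in A_{p,\Gamma}$ and $\langle w^q\rangle_R\lesssim\langle w\rangle_R^q$ for $R\in\B_\Gamma$. Hence $w(E)\lesssim(|E|/|R|)^{\rho}w(R)$ for $E\subset R$, where $\rho=1/q'$.
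\item[(c)] For every $\tau>0$ there is $C_\tau$ such that, on each $R\in\B_\Gamma$, we have $C_\tau^{-1}\langle w\rangle_R<w<C_\tau\langle w\rangle_R$ outside a set of measure $\tau|R|$.
\item[(d)] $w\in A_{p,\Gamma\vee\Gamma}$, where $\Gamma\vee\Gamma=\{v\vee v':v,v'\in\Gamma\}$.
\end{enumerate}
The sets $\Gamma_D$ and $\Gamma\vee\Gamma$ are admissible with the same vector $a$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $w(E)\gtrsim(|E|/|R|)^pw(R)$ for $E\subset R\in\B_\Gamma$. By chaining overlapping translates, nearby translates of $R$ have comparable $w$-measure. A nearby rectangle with comparable sides is covered by boundedly many of them and contains a fixed portion of one. This applies also to $w^{1-p'}\in A_{p',\Gamma}$, and (a) follows.

By (a), $w$ satisfies the $A_p$ condition on $\D(R)$ uniformly in $R\in\B_\Gamma$. The usual stopping time proof of the reverse H\"older inequality, run on $\D(R)$ for $w$ and for $w^{1-p'}$, gives (b). Chebyshev's inequality for these two weights gives (c).

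For $v\in\Gamma$, let $\phi_v$ be the normalized indicator of $\prod_i[-2^{v_i+1},2^{v_i+1}]$. Tile $\R^d$ by rectangles $R$ of scale $v$. On each of them $|\phi_v*f|\lesssim\langle|f|\rangle_{5R}$, so by (a) convolution with $\phi_v$ is uniformly bounded on $L^p(w)$. If $P$ has scale $v\vee v'$, then $\langle|f|\rangle_P\one_P\lesssim\phi_v*\phi_{v'}*|f|$. Thus the averaging operators over such $P$ are uniformly bounded on $L^p(w)$, which is (d).
\end{proof}

Let $F_0,\dots,F_n\in A_{\infty,\Gamma}$, where $n\ge0$. We say that $R\in\B_\Gamma$ has \emph{level} $l\in\Z^{n+1}$ if $2^{l_j-1}<\langle F_j\rangle_R\le2^{l_j}$ for all $j$. Put $\mathcal E_l=\bigcap_j\{C^{-1}2^{l_j}<F_j<C2^{l_j}\}$ with $C$ large. By Lemma \ref{lem:w}(c) and \eqref{eq:halo}, for every countable union $\Omega$ of rectangles of level $l$,
\begin{equation}\label{eq:level}
|\Omega|\lesssim|\Omega\cap\mathcal E_l|,\qquad\text{and moreover}\qquad\sum_l\one_{\mathcal E_l}\lesssim1 .
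\end{equation}

\begin{lemma}\label{lem:mw}
Let $\Gamma$ be admissible and $\vec w\in A_{\vec p,\Gamma}$. Then $w^p\in A_{\infty,\Gamma}$, and there are $s_j\in(1,p_j)$ such that $w_j^{-s_j'}\in A_{\infty,\Gamma}$ and
\[
\langle w^p\rangle_R^{1/p}\prod_j\langle w_j^{-s_j'}\rangle_R^{1/s_j'}\lesssim1,\qquad R\in\B_\Gamma .
\]
\end{lemma}

\begin{proof}
We argue as in \cite{LOPTT}. Put $\sigma_0=w^p$, $\theta_0=1/p$, and $\sigma_j=w_j^{-p_j'}$, $\theta_j=1/p_j'$ for $j\ge1$. Then $\sum_j\theta_j=n$ and $\prod_j\sigma_j^{\theta_j}=1$. H\"older's inequality gives
\[
\big\langle\sigma_j^{-\theta_j/(n-\theta_j)}\big\rangle_R^{n-\theta_j}\le\prod_{i\ne j}\langle\sigma_i\rangle_R^{\theta_i},
\]
so $\sigma_j\in A_{n/\theta_j,\Gamma}$. Now apply Lemma \ref{lem:w}(b).
\end{proof}

\section{Singular integrals associated with entangled dilations}\label{sec:def}

A set $B\subset[d]$ is \emph{spanning} if the functionals $\lambda_i$, $i\in B$, span the dual of $\R^k$. It is a \emph{base} if in addition it has $k$ elements. For $\xi=(\xi^1,\dots,\xi^n)\in(\R^d)^n$, write $\xi_i=(\xi_i^1,\dots,\xi_i^n)$ and $2^v\xi=(2^{v_i}\xi_i)_{i\in[d]}$.

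\begin{definition}\label{def:RS}
An \emph{$n$-linear Ricci--Stein operator} has the form
\[
T(\vec f)(x)=\int m(\xi)\prod_{j=1}^n\widehat{f_j}(\xi^j)e^{2\pi ix\cdot\xi^j}\,d\xi,
\qquad m(\xi)=\sum_{t\in\Z^k}m_t(2^{\lambda(t)}\xi),
\]
where $\{m_t\}$ is bounded in the Schwartz space $\mathcal S$, and $m_t(\xi)=0$ whenever $\{i:\xi_i\ne0\}$ is not spanning.
\end{definition}

Thus $m_t$ vanishes at the points fixed by a nontrivial dilation of the group. For Zygmund dilations and $n=1$, this says that the kernel of $m_t$ has integral zero in any two of the three variables, as in \cite{RS,FP}.

Next we recall the class of \cite[Section 3]{ALM} and \cite[Section 7]{CCLLYZ}. For $x^0,x^1,x^2\in\R^3$, put $\dd_i=|x_i^0-x_i^1|+|x_i^0-x_i^2|$ and
\[
D_\vartheta(\dd_1,\dd_2,\dd_3)=\Big(\frac{\dd_1\dd_2}{\dd_3}+\frac{\dd_3}{\dd_1\dd_2}\Big)^{-\vartheta}.
\]

\begin{definition}\label{def:BCZZ}
A bilinear operator $T$ on $\R^3$, with form $\Lambda(f_0,f_1,f_2)=\int T(f_1,f_2)f_0$, is a \emph{BCZZ operator of decay $\vartheta\in(0,2]$} if the following hold for some $\theta,\delta\in(0,1]$. Let $f_j=\one_{I^j}\otimes\one_{J^j}$, with intervals $I^j\subset\R$ and rectangles $J^j\subset\R^2$.
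\begin{enumerate}
\item If two of the $I^j$ are disjoint and two of the $J^j$ are disjoint, then $\Lambda(\vec f)$ is the integral over $\prod_j(I^j\times J^j)$ of a kernel $K$ with
\[
|K|\lesssim D_\vartheta(\dd_1,\dd_2,\dd_3)(\dd_1\dd_2\dd_3)^{-2}.
\]
\item If all $I^j$ equal $I$ and two of the $J^j$ are disjoint, then $\Lambda(\vec f)$ is the integral over $\prod_jJ^j$ of a kernel $K_I$ with $|K_I|\lesssim|I|D_\theta(|I|,\dd_2,\dd_3)(\dd_2\dd_3)^{-2}$.
\item If all $J^j$ equal $J$ and two of the $I^j$ are disjoint, then $\Lambda(\vec f)$ is the integral over $\prod_jI^j$ of a kernel $K_J$ with $|K_J|\lesssim|J|\dd_1^{-2}$.
\item Let $|h_i|\le\dd_i/8$. Moving one $x_1^j$ by $h_1$, or one $(x_2^j,x_3^j)$ by $(h_2,h_3)$, changes each kernel by at most a constant times its size bound times $(|h_1|/\dd_1)^\delta$, respectively $(|h_2|/\dd_2+|h_3|/\dd_3)^\delta$. The mixed second differences of $K$ gain both factors.
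\item $|\Lambda(\one_R,\one_R,\one_R)|\lesssim|R|$ for $R\in\B_Z$.
\item $\Lambda(\vec f)=0$ if one of the three factors $\one_{I^j}$ is replaced by a cancellative Haar function and the other two by $1$. The same holds for the factors $\one_{J^j}$, with the one-parameter Haar functions of a rectangle.
\end{enumerate}
\end{definition}

In (6), the function $1$ is expanded as a sum of indicators. The resulting series converge absolutely by the kernel estimates. By \cite[Theorem 1.2]{ALM}, $\Lambda$ extends boundedly to $L^3\times L^3\times L^3$.

Finally we define the model operators. Disjoint nonempty sets $G_1,\dots,G_k\subset[d]$ are \emph{triangular} if there are linear coordinates $y_1,\dots,y_k$ on $\R^k$ such that each $\lambda_i$, $i\in G_\nu$, depends only on $y_1,\dots,y_\nu$ and does depend on $y_\nu$. The singletons of a base are triangular. So are $\{1\},\{2,3\}$ for Zygmund dilations.

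\begin{definition}\label{def:shift}
Fix triangular sets $G_1,\dots,G_k$, an offset $c\in\R^d$ and $N\in\N$. Suppose that, for each $t\in\Z^k$ and each dyadic rectangle $R$ of scale $\lfloor\lambda(t)+c\rfloor$, we are given a kernel $b_R(x^0,\dots,x^n)$, possibly depending on $t$, such that:
\begin{enumerate}
\item[(S1)] $b_R$ is supported in $(3R)^{n+1}$ and $|b_R|\le|R|^{-n}$;
\item[(S2)] in each $x_i^j$, the kernel $b_R$ is constant on dyadic intervals of length $2^{-N}|R_i|$;
\item[(S3)] $\int b_R\prod_{j'\ne j}dx^{j'}_{G_\nu}=0$ for all $0\le j\le n$ and $1\le\nu\le k$.
\end{enumerate}
The family of forms $\Lambda_R(\vec f)=\int b_R\prod_{j=0}^nf_j(x^j)$ is called a \emph{shift of complexity $N$}.
\end{definition}

\section{A reverse H\"older inequality on unions of rectangles}\label{sec:RH}

Fix an admissible $\Gamma$. Let $\D_\Gamma$ be the family of dyadic rectangles of scale $\lfloor v\rfloor$, $v\in\Gamma$. By Lemma \ref{lem:w}(a), parts (b) and (c) of that lemma hold on all $Q\in\D(R)$ with $R\in\D_\Gamma$. The main step is the following estimate.

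\begin{proposition}\label{prop:key}
Let $w\in A_{\infty,\Gamma}$ and $0<\theta<1$. Let $\RR\subset\D_\Gamma$ be finite, with $\langle w\rangle_R\le1$ for all $R\in\RR$, and let $h=\sum_{R\in\RR}\one_R$. Then
\[
\Phi:=\sup_{\alpha,t>0}\alpha t^\theta\,|\{w>\alpha,\ h\ge t\}|\lesssim\int h^\theta\,dx ,
\]
with a constant independent of $\RR$.
\end{proposition}

\subsection{An extremal level}
We may assume that $\RR\ne\emptyset$, so that $0<\Phi<\infty$. Choose $\alpha$ and $t$ such that $\alpha t^\theta\bb\ge\Phi/2$, where $\bb:=|\{w>\alpha,\ h\ge t\}|$. Since $t^\theta\bb\le\int h^\theta$, it suffices to prove that
\begin{equation}\label{eq:goal}
\alpha\lesssim1 .
\end{equation}
Put $H=h/t$. By the choice of $\alpha$ and $t$,
\begin{equation}\label{eq:ext}
|\{w>\alpha/\kappa,\ H\ge s\}|\le2\kappa s^{-\theta}\bb,\qquad\kappa,s>0 .
\end{equation}

A \emph{cell} is a pair $(R,Q)$ with $R\in\RR$ and $Q\in\D(R)$. A family $\F$ of cells is \emph{disjoint} if the rectangles $Q$ belonging to the same $R$ are pairwise disjoint. In that case
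\[
H_\F:=t^{-1}\sum_{(R,Q)\in\F}\one_Q\le H .
\]
Suppose that $\F$ is disjoint, and that $S_R\subset R$ are sets with $|Q\cap S_R|\ge|Q|/K$ for all $(R,Q)\in\F$. For $g\ge0$ we have $\int_Qg\le K\int_{Q\cap S_R}Mg$. Summing and dualizing gives
\begin{equation}\label{eq:L2}
\|H_\F\|_{L^2}\lesssim K\Big\|t^{-1}\sum_{R\in\RR}\one_{S_R}\Big\|_{L^2}.
\end{equation}

\subsection{Types of crossing}
Let $Q$ be a dyadic rectangle, and let $R'\in\RR$ meet $Q$. The \emph{type} of $R'$ relative to $Q$ is $\{i:R_i'\subsetneq Q_i\}$. In the remaining coordinates, $R_i'\supset Q_i$. Let $H_{Q,I}$ be $t^{-1}$ times the sum of $\one_{R'}$ over the $R'\in\RR$ of type $I$. Then
\begin{equation}\label{eq:cyl}
H_{Q,I}\le H,\quad\text{and on $Q$ the function $H_{Q,I}$ depends only on $x_I$.}
\end{equation}
Put $\varepsilon=2^{-d-2}$. A cell $(R,Q)$ is \emph{$(I,A)$-light} if
\[
|P\cap\{H_{P,I}>A\}|\le\varepsilon|P|\qquad\text{for all }P\in\D(R)\text{ with }P\supset Q .
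\]
This property persists when $Q$ is replaced by an ancestor in $\D(R)$, or $A$ by a larger number.

Let $\II$ be a collection of subsets of $[d]$, and let $A\ge1$. An \emph{$(\II,A)$-family} is a disjoint family $\F$ of cells such that
\begin{enumerate}
\item[(F1)] $\int H_\F\ge\bb/A$ and $\int H_\F^2\le A\bb$;
\item[(F2)] $\langle w\rangle_Q\ge\alpha/A$ for all $(R,Q)\in\F$;
\item[(F3)] every cell of $\F$ is $(I,A)$-light for every $I\in\II$.
\end{enumerate}

\begin{lemma}\label{lem:start}
If $\II$ is the empty collection, there is an $(\II,A)$-family with $A\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, the set $B=\{w>\alpha,\ 1\le H<4^{1/\theta}\}$ satisfies $\bb/2\le|B|\le\bb$. For each $R$, take the maximal $Q\in\D(R)$ with $|Q\cap B|>|Q|/2$. They cover almost all of $R\cap B$, so $\int H_\F\ge\int_BH\ge\bb/2$. By \eqref{eq:L2}, $\|H_\F\|_{L^2}\lesssim\|H\one_B\|_{L^2}\lesssim\bb^{1/2}$. Finally, $\langle w\rangle_Q\ge\alpha/2$ for these $Q$.
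\end{proof}

\begin{lemma}\label{lem:step}
For every $A\ge1$ there is $A'$, depending only on $A$, $\theta$, $d$, $a$ and the constants of $w$, with the following property. If an $(\II,A)$-family exists, then either $\alpha\le A'$, or an $(\II\cup\{I\},A')$-family exists for some $I\subset[d]$ with $I\notin\II$.
\end{lemma}

\begin{proof}
Let $\F$ be an $(\II,A)$-family, and let $S_R$ be the union of the $Q$ with $(R,Q)\in\F$. Put $L=2^d(A+1)$, and fix $\tau=\tau(d)>0$ with $6\tau(1+8^d\varepsilon^{-2})\le\frac14$. We shall choose a large $K$ and then a large $L'$. Implicit constants in this proof do not depend on $A$, $K$ or $L'$.

\smallskip
\emph{Step 1: enlargement.} If $|S_R|\ge|R|/K$ for some $R$, then (F2) gives $1\ge\langle w\rangle_R\ge\alpha/(AK)$, and the first alternative holds. Assume that there is no such $R$.

For each $R$, take the maximal $Q\in\D(R)$ with $|Q\cap S_R|\ge|Q|/K$. Call the resulting disjoint family $\F'$. Every cell of $\F$ lies in a cell of $\F'$, and every cell of $\F'$ contains a cell of $\F$, with the same $R$. Hence $\F'$ satisfies (F3). By maximality, $|Q\cap S_R|\le C_a|Q|/K$ for $(R,Q)\in\F'$. Together with (F1) and \eqref{eq:L2}, this gives
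\begin{equation}\label{eq:mass}
\int H_{\F'}\gtrsim K\bb/A,\qquad\int H_{\F'}^2\lesssim K^2A\bb .
\end{equation}
By (F2) and Lemma \ref{lem:w}(b), every $(R,Q)\in\F'$ satisfies
\begin{equation}\label{eq:avg}
\frac{\alpha|Q|}{AK}\le w(Q\cap S_R)\lesssim K^{-\rho}w(Q).
\end{equation}
By Lemma \ref{lem:w}(c), there is therefore $c\gtrsim1$ such that $W=\{w>c\,\alpha K^{\rho-1}/A\}$ satisfies $|Q\setminus W|\le\tau|Q|$ for all $(R,Q)\in\F'$. By \eqref{eq:ext},
\begin{equation}\label{eq:W}
|W\cap\{H\ge s\}|\lesssim AK^{1-\rho}s^{-\theta}\bb,\qquad s>0 .
\end{equation}

\smallskip
\emph{Step 2: the new overlap is large but bounded.} By \eqref{eq:W},
\[
\int_{W\cap\{H_{\F'}\le L\}}H_{\F'}\le\int_0^L|W\cap\{H\ge s\}|\,ds\lesssim AK^{1-\rho}L^{1-\theta}\bb .
\]
In view of \eqref{eq:mass}, we can fix $K$ so large that this is at most $\tau\int H_{\F'}$. Let $X=\{H>L'\}$. By the Cauchy--Schwarz inequality, \eqref{eq:mass} and \eqref{eq:W}, we can then fix $L'$ so large that $\int_{W\cap X}H_{\F'}\le\tau\int H_{\F'}$. Both choices depend only on the permitted parameters. Since also $\int_{W^c}H_{\F'}\le\tau\int H_{\F'}$, the set $Y=\{H_{\F'}\le L\}\cup X$ satisfies
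\[
\sum_{(R,Q)\in\F'}|Q\cap Y|\le3\tau\sum_{(R,Q)\in\F'}|Q| .
\]
Call $(R,Q)\in\F'$ \emph{good} if $|Q\cap Y|\le6\tau|Q|$. The good cells account for at least half of the last sum.

For a good cell, let $Q^\circ$ be the set of $x\in Q\setminus Y$ such that
\[
H_{Q,I}(x)\le A\ \text{ for all }I\in\II,\qquad M^I\one_{X\cap Q}(x)\le\varepsilon\ \text{ for all }I\subset[d].
\]
By (F3), the first requirement removes measure at most $2^d\varepsilon|Q|=|Q|/4$. By the $L^2$ bound for $M^I$, the second removes at most $8^d\varepsilon^{-2}\cdot6\tau|Q|$. Hence $|Q^\circ|\ge|Q|/2$. The union $U$ of the sets $Q^\circ$ thus satisfies $\int_UH_{\F'}\ge\frac14\int H_{\F'}$. By the Cauchy--Schwarz inequality and \eqref{eq:mass},
\begin{equation}\label{eq:Ulow}
|U|\gtrsim\bb/A^3 .
\end{equation}

\smallskip
\emph{Step 3: a new light type.} Let $\F_I$ be the family of $(I,L')$-light cells of $\F'$. We claim that
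\begin{equation}\label{eq:claim}
\sum_{I\notin\II}H_{\F_I}\ge1\qquad\text{on }U .
\end{equation}
Let $(R,Q)$ be good and $x\in Q^\circ$. Sort the cells $(R',Q')\in\F'$ with $x\in Q'$ according to the type of $R'$ relative to $Q$. In total they contribute $H_{\F'}(x)>2^d(A+1)$, while each type $I\in\II$ contributes at most $H_{Q,I}(x)\le A$. So some type $I\notin\II$ contributes at least $1$.

It remains to see that each cell $(R',Q')$ of this type is $(I,L')$-light. Let $P\in\D(R')$ with $P\supset Q'$. The slice $P_I\times\{x_{I^c}\}$ contains $x$. It lies in $Q$, because $P_I\subset R'_I\subset Q_I$. Since $M^I\one_{X\cap Q}(x)\le\varepsilon$, the set $\{H>L'\}$ has density at most $\varepsilon$ in this slice. By \eqref{eq:cyl}, the set $\{H_{P,I}>L'\}$ has density at most $\varepsilon$ in the slice, and therefore in $P$. (For $I=\emptyset$ the slice is the point $x\notin X$, and $H_{P,\emptyset}$ is constant on $P$.) This proves \eqref{eq:claim}.

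By \eqref{eq:Ulow} and \eqref{eq:claim}, there is $I\notin\II$ with $\int H_{\F_I}\gtrsim\bb/A^3$. By \eqref{eq:mass} and \eqref{eq:avg}, $\F_I$ is an $(\II\cup\{I\},A')$-family for a suitable $A'\ge AK$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Start from Lemma \ref{lem:start} and apply Lemma \ref{lem:step} repeatedly. The second alternative can occur at most $2^d$ times, so \eqref{eq:goal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:RH}}
We may assume that the union is finite. Each of its rectangles is covered by boundedly many members of $\D_\Gamma$ which meet it and have comparable sides. On these, the average of $w$ is $\lesssim1$ by Lemma \ref{lem:w}(a). Their union lies in $\{M\one_\Omega\gtrsim1\}$, and so has measure $\lesssim|\Omega|$. We may therefore assume that $\Omega$ is the union of a finite family $\RR\subset\D_\Gamma$. Take $q>1$ from Lemma \ref{lem:w}(b). After multiplying $w$ by a constant, $\langle w^q\rangle_R\le1$ for $R\in\RR$.

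Fix $\alpha>0$, and let $B=\Omega\cap\{w^q>\alpha\}$ and $\beta=|B|/|\Omega|$. Assume that $\beta>0$, and put $\gamma=\beta/(2d)$. As in \cite{CF}, go through $\RR$ in any order, and select $R$ if a portion at least $\gamma^d$ of it is not covered by the rectangles selected before. Let $h$ be the overlap function of the selected rectangles and $U_0$ their union. Then $\int h\le\gamma^{-d}|\Omega|$, and $|R\setminus U_0|<\gamma^d|R|$ for all $R\in\RR$.

We now use Solyanik's argument \cite{Sol}. Put $U_i=\{M^{\{i\}}\one_{U_{i-1}}>1-\gamma\}$, so that $|U_i|\le(1-\gamma)^{-1}|U_{i-1}|$. Let $R\in\RR$. By induction and Chebyshev's inequality, the points $y\in R_{i+1}\times\dots\times R_d$ with $R_1\times\dots\times R_i\times\{y\}\not\subset U_i$ have relative measure less than $\gamma^{d-i}$. For $i=d$ this says that $R\subset U_d$. Hence $|\Omega|\le(1-\gamma)^{-d}|U_0|$, and so $|\Omega\setminus U_0|\le d\gamma|\Omega|=|B|/2$.

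Proposition \ref{prop:key} for $w^q$ and H\"older's inequality now give
\[
\tfrac12\alpha\beta|\Omega|\le\alpha\,|\{w^q>\alpha,\ h\ge1\}|\lesssim\int h^\theta\lesssim\beta^{-d\theta}|\Omega| .
\]
Thus $\beta\lesssim\alpha^{-1/(1+d\theta)}$. Choose $\theta$ with $1+d\theta<q$. The theorem follows for any $r\in(1,q/(1+d\theta))$. \qed

\section{Maximal operators and transference}\label{sec:max}

\subsection{Proof of Theorem \ref{thm:max}}
The linear statement is the case $n=1$ of the multilinear one. Necessity follows by testing on $f_j=\min(w_j^{-p_j'},N)\one_R$ and letting $N\to\infty$.

For sufficiency, it is enough to take the supremum over countably many rectangles. Put $v=w^p\in A_{\infty,\Gamma}$ and $c_R=\prod_j\langle|f_j|\rangle_R^p$. Let $\Omega_{i,l}$ be the union of the $R$ with $2^{i-1}<c_R\le2^i$ and $2^{l-1}<\langle v\rangle_R\le2^l$. By Theorem \ref{thm:RH} and \eqref{eq:level},
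\[
v(\Omega_{i,l})\lesssim2^l|\Omega_{i,l}|\lesssim2^l|\Omega_{i,l}\cap\mathcal E_l| .
\]
Consequently,
\[
\int M_\Gamma(\vec f)^pv\le\sum_{i,l}2^iv(\Omega_{i,l})\lesssim\sum_l\int_{\mathcal E_l}\sum_i2^{i+l}\one_{\Omega_{i,l}}\lesssim\int\sup_Rc_R\langle v\rangle_R\one_R .
\]
We finish as in \cite{CG}. By H\"older's inequality and Lemma \ref{lem:mw}, the last integrand is at most a constant times $\prod_jM(|f_jw_j|^{s_j})^{p/s_j}$. Since $s_j<p_j$, its integral is $\lesssim\prod_j\|f_jw_j\|_{L^{p_j}}^p$. \qed

\subsection{Proof of Theorem \ref{thm:dom}}
Let $f_j\ne0$, and let $s_j$ be as in Lemma \ref{lem:mw}. Following Rubio de Francia, put
\[
u_j=\sum_{i\ge0}(2\|M\|)^{-i}M^i(|f_jw_j|^{s_j}),\qquad F_j=u_j^{1/s_j}w_j^{-1},
\]
where $M^i$ is the $i$th iterate of $M$ and $\|M\|$ is its norm on the unweighted space $L^{p_j/s_j}$. Then $|f_j|\le F_j$, $\|F_jw_j\|_{L^{p_j}}\le2\|f_jw_j\|_{L^{p_j}}$ and $Mu_j\lesssim u_j$. The weight $F_j=u_j^{1/s_j}(w_j^{-s_j'})^{1/s_j'}$ is a geometric mean of two $A_{\infty,\Gamma}$ weights. It therefore belongs to $A_{\infty,\Gamma}$, uniformly in $f_j$.

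Taking the supremum over $f_0$ in the definition of domination, we get
\[
\int|T(\vec f)|\,v\lesssim\int F_1\cdots F_n\,v\qquad\text{for all }v\in A_{\infty,\Gamma}.
\]
We use the $A_\infty$ extrapolation theorem \cite[Theorem 2.1]{CMP}. It states that, for a Muckenhoupt basis, if a family of pairs $(g,G)$ satisfies $\int gv\lesssim\int Gv$ for every $A_\infty$ weight $v$, then it satisfies $\int g^pv\lesssim\int G^pv$ for every such $v$ and every $0<p<\infty$. By Theorem \ref{thm:max}, it applies to $\B_\Gamma$. With $v=w^p$, H\"older's inequality gives
\[
\|T(\vec f)w\|_{L^p}\lesssim\|F_1\cdots F_nw\|_{L^p}\le\prod_j\|F_jw_j\|_{L^{p_j}}\lesssim\prod_j\|f_jw_j\|_{L^{p_j}}.
\]
\qed

\subsection{Proof of Theorem \ref{thm:transfer}}
Take $r\in(1,2)$ for which Theorem \ref{thm:RH} holds for all $F_j$, and put $q=r/(n+1)<1$. Choose $\eta\in(0,1)$ with $s:=n+1-\eta>1/q$. We have $\one_{\widetilde R}/|\widetilde R|\le\mu^{s-1}(M\one_R)^s/|R|$, and $M$ is bounded on $L^{qs}(\ell^s)$. So \eqref{eq:U} holds for the rectangles $\widetilde R$ with constant $C\mathcal N\mu^{n-\eta}$. We may thus assume that $\mu=1$, and also that the family is finite.

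Fix a level $l$. Let $\mathscr S$ be any subfamily of rectangles of level $l$, with union $O$, and put $g=\sum_{R\in\mathscr S}|\Lambda_R(\vec f)|\one_R/|R|$. By locality, \eqref{eq:U} and Theorem \ref{thm:RH},
\[
\|g\|_{L^q}\le\mathcal N\prod_j\|F_j\one_O\|_{L^r}\lesssim\mathcal N_l|O|^{1/q},\qquad\mathcal N_l:=\mathcal N2^{l_0+\dots+l_n}.
\]
Hence $G=\{g>C_1\mathcal N_l\}$ satisfies $|G|\lesssim C_1^{-q}|O|$. The $R\in\mathscr S$ with $|R\cap G|\le|R|/2$ contribute at most
\[
2\int_{O\setminus G}g\le2C_1\mathcal N_l|O|
\]
to $\sum_R|\Lambda_R(\vec f)|$. If $C_1$ is large, then by \eqref{eq:halo} the union of the remaining rectangles has measure at most $|O|/2$. We repeat the argument for them, and so on.

Starting from all the rectangles of level $l$, with union $\Omega_l$, we find that they contribute $\lesssim\mathcal N_l|\Omega_l|$. By \eqref{eq:level},
\[
\sum_l\mathcal N_l|\Omega_l|\lesssim\mathcal N\sum_l\int_{\mathcal E_l}F_0\cdots F_n\lesssim\mathcal N\int F_0\cdots F_n .
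\]
\qed

\section{Weighted estimates for shifts}\label{sec:shift}

\begin{theorem}\label{thm:shift}
Let $\Gamma$ be admissible and $F_0,\dots,F_n\in A_{\infty,\Gamma}$, and let $\eta$ be given by Theorem \ref{thm:transfer}. Let $\{\Lambda_R\}$ be a shift of complexity $N$, such that each $3R$ lies in a member of $\B_\Gamma$ of measure $\mu|3R|$. If $|f_j|\le F_j$ for all $j$, then
\[
\sum_R|\Lambda_R(\vec f)|\lesssim(N+1)^{2k}\mu^{n-\eta}\int F_0\cdots F_n\,dx ,
\]
uniformly in the offset.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:U} for the rectangles $3R$, with $\mathcal N\lesssim(N+1)^{2k}$, for every $r\in(1,2)$.

Let $R$ have scale $v$, and let $\mathbb E^i$ denote the average over $3R_i$ in the variable $x_i$. For $G=G_\nu$, put $\mathbb E^G=\prod_{i\in G}\mathbb E^i$, and split each $f_j$ by $1=\mathbb E^G+(1-\mathbb E^G)$. By (S3), the terms of $\Lambda_R(\vec f)$ with at most one factor $1-\mathbb E^G$ vanish. Group the others according to the first two indices that carry this factor. In these two places write
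\[
1-\mathbb E^G=\sum_{i\in G}(1-\mathbb E^i)\prod_{i'\in G,\ i'<i}\mathbb E^{i'} .
\]
By (S2), we may replace $1-\mathbb E^i$ by
\[
E^i_{v_i-N}-\mathbb E^i=\sum_{l=0}^{N-1}\Delta^i_{v_i-l}+(E^i_{v_i}-\mathbb E^i).
\]
Let $\nabla^i_uf$ be the increment of $E^i_uf$ when $x_i$ is increased by $2^u$. On $3R_i$, the three values of $(E^i_{v_i}-\mathbb E^i)f$ are fixed linear combinations of the values of $\nabla^i_{v_i}f$ there.

We do this for $\nu=1,\dots,k$ and use (S1). It follows that $|\Lambda_R(\vec f)|/|R|$ is bounded by a constant times a sum of $O((N+1)^{2k})$ terms, indexed independently of $R$, of the form
\[
\prod_{j=0}^n\langle|D_{j,v}f_j|\rangle_{3R},\qquad D_{j,v}=\prod_{i\in B_j}D^{i,j}_{v_i}.
\]
Here $D^{i,j}_u$ is either $\nabla^i_u$ or $\Delta^i_{u-l}$ with a fixed $l$. Each $B_j\subset\bigcup_\nu G_\nu$ contains at most one element of each $G_\nu$, and each $G_\nu$ meets exactly two of the sets $B_j$.

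Fix such a term and a point $x$. Put $g_j(u)=M(D_{j,u}f_j)(x)$ for $u\in\Z^{B_j}$. The sum of this term over all $R$ with $x\in3R$ is at most a constant times the left side of
\begin{equation}\label{eq:CS}
\sum_{t\in\Z^k}\prod_jg_j\big(\lfloor\lambda(t)+c\rfloor_{B_j}\big)\lesssim\prod_j\|g_j\|_{\ell^2(\Z^{B_j})}.
\end{equation}
To prove \eqref{eq:CS}, let $\widetilde g_j(z)=\max\{g_j(u):|u-z-c_{B_j}|\le C\}$ with $C$ large. Then $\|\widetilde g_j\|_{L^2}\lesssim\|g_j\|_{\ell^2}$, and the sum is $\lesssim\int_{\R^k}\prod_j\widetilde g_j(\lambda(y)_{B_j})\,dy$. Use the triangular coordinates. Exactly two factors depend on $y_k$, each through a single argument. Integrate in $y_k$ by the Cauchy--Schwarz inequality, which replaces these two factors by their $L^2$ norms in that argument. Continuing with $y_{k-1},\dots,y_1$ gives \eqref{eq:CS}.

By H\"older's inequality and the boundedness of $M$ on $L^r(\ell^2)$, it remains to note that
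\[
\Big\|\Big(\sum_{u\in\Z^{B_j}}|D_{j,u}f|^2\Big)^{1/2}\Big\|_{L^r}\lesssim\|f\|_{L^r}.
\]
In one variable, for $\Delta$, this is the dyadic square function estimate. For $\nabla$, it is that estimate applied to $U^*f$, where $U$ maps the Haar function $h_I$ to $|I|^{-1/2}(\one_{I+|I|}-\one_I)$. The operator $U$ is bounded on $L^{r'}$ by a theorem of Figiel \cite{Fig}. The general case follows by iterating the Hilbert space valued extensions of these bounds.
\end{proof}

\section{Ricci--Stein operators}\label{sec:RS}

In this section we prove Theorem \ref{thm:RS}. By Theorem \ref{thm:dom}, we must show that $T$ is $V$-dominated. The symbols $m_t$ vanish only to first order, which is too little to cut $T$ into shifts directly. We gain cancellation by passing from $V$ to the larger set of scales $V\vee V$.

\subsection{Reductions}
Let $P_i\phi(\xi)=e^{-|\xi_i|^2}\phi(\xi)|_{\xi_i=0}$, where only $\phi$ is restricted. Write
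\[
m_t=\sum_{S\subset[d]}\prod_{i\in S}(1-P_i)\prod_{i\notin S}P_i\,m_t .
\]
The terms with $S$ not spanning are zero. Each other term vanishes when $\xi_i=0$ for some $i\in S$. So we may assume that, for a fixed base $B$,
\begin{equation}\label{eq:mt}
|m_t(\xi)|\lesssim\min\Big\{\min_{i\in B}|\xi_i|,\ |\xi|^{-1}\Big\}.
\end{equation}
In particular, the series defining $m$ converges boundedly.

It suffices to prove domination uniformly for finite sums in $t$. Indeed, by Theorem \ref{thm:dom} the partial sums are then uniformly bounded from $(L^{2n})^n$ to $L^2$. They converge on Schwartz functions, and hence weakly on all of $(L^{2n})^n$.

\subsection{A partition of unity}
Choose $\ell=\sum_{i\in B}\gamma_i\lambda_i$ with all $\gamma_i>0$, such that $\ell$ is injective on $\Z^k$ and is not in the span of $\{\lambda_i\}_{i\in S}$ for any nonspanning $S$. This excludes only countably many proper subspaces. Let $0\le e\le1$ be smooth, with $e(\xi)=1$ if $\max_i|\xi_i|\le1$ and $e(\xi)=0$ if $\max_i|\xi_i|\ge2$. Put
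\[
e_s(\xi)=e(2^{\lambda(s)}\xi),\qquad\chi=e_0\prod_{s\in\Z^k,\ \ell(s)>0}(1-e_s).
\]

\begin{lemma}\label{lem:chi}
We have $\chi\in C_c^\infty$. There is $c_0>0$ such that $\{i:|\xi_i|\ge c_0\}$ is spanning whenever $\chi(\xi)\ne0$. If all $\xi_i\ne0$, then $\sum_{s\in\Z^k}\chi(2^{\lambda(s)}\xi)=1$.
\end{lemma}

\begin{proof}
Call $S\subset[d]$ \emph{deficient} if $\ell$ is not a nonnegative combination of $\{\lambda_i\}_{i\in S}$. For such $S$, Farkas' lemma gives $y$ with $\ell(y)>0$ and $\lambda_i(y)\le0$ for $i\in S$. Since $V$ contains the positive vector $a$, we can perturb $y$ to make all these inequalities strict. So there is $s_S\in\Z^k$ with $\ell(s_S)>0$ and $\lambda_i(s_S)\le-1$ for $i\in S$. Choose $c_0$ such that $2^{\lambda_i(s_S)}c_0\le1$ for all $i$ and all deficient $S$.

Let $\xi$ satisfy $e_0(\xi)\prod_S(1-e_{s_S}(\xi))\ne0$, and put $S=\{i:|\xi_i|\ge c_0\}$. If $S$ were deficient, we would have $e_{s_S}(\xi)=1$. So $\ell$ is a combination with positive coefficients of $\{\lambda_i\}_{i\in S'}$ for some $S'\subset S$. By the choice of $\ell$, the set $S'$ is spanning. If $\ell(s)>0$ and $e_s(\xi)\ne0$, then the numbers $\lambda_i(s)$, $i\in S'$, are bounded above and a positive combination of them is positive. Hence $|s|\lesssim1$. Thus $\chi$ equals a fixed finite subproduct, and the first two assertions follow.

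Now let all $\xi_i\ne0$. In the same way, for each $C$ only finitely many $s$ satisfy $e_s(\xi)\ne0$ and $\ell(s)\ge-C$. Moreover, $e_s(\xi)=1$ for some $s$. Since
\begin{equation}\label{eq:tel}
\chi(2^{\lambda(s)}\xi)=e_s(\xi)\prod_{\ell(s')>\ell(s)}(1-e_{s'}(\xi)),
\end{equation}
the sum over $s$ telescopes to $1$.
\end{proof}

\subsection{Passing to $V\vee V$}
We claim that, for some $\epsilon>0$,
\begin{equation}\label{eq:decay}
|m_t(\xi)\chi(2^{\lambda(s)}\xi)|\lesssim2^{-2\epsilon|s|}.
\end{equation}
Suppose that the left side is not zero. Let $\varrho\ge1$ be minimal such that $|\xi_i|\le2^\varrho$ for all $i$ and $|\xi_i|\ge2^{-\varrho}$ for $i\in B$. By \eqref{eq:mt}, $|m_t(\xi)|\lesssim2^{-\varrho}$. There is $s'$ with $|s'|\lesssim\varrho$ and $e_{s'}(\xi)=1$. By \eqref{eq:tel}, we have $\ell(s)\ge\ell(s')\ge-C\varrho$, and $\lambda_i(s)\le\varrho+1$ for $i\in B$. Hence $|s|\lesssim\varrho$, which proves \eqref{eq:decay}.

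Define
\[
m_{t,s}(\zeta)=m_t(2^{-\lambda(s)_+}\zeta)\,\chi(2^{-\lambda(s)_-}\zeta).
\]
In each block $\zeta_i$, one of the two factors is not rescaled, and the argument of the other is multiplied by a number at most $1$. So $\{m_{t,s}\}$ is bounded in $\mathcal S$. By \eqref{eq:decay} and interpolation of derivatives, $\{2^{\epsilon|s|}m_{t,s}\}$ is also bounded in $\mathcal S$. By Lemma \ref{lem:chi},
\[
m(\xi)=\sum_s\sum_tm_{t,s}(2^{\lambda(t)+\lambda(s)_+}\xi)\qquad\text{a.e.}
\]
Note that $v+\lambda(s)_+=v\vee(v+\lambda(s))\in V\vee V$ for $v\in V$.

It therefore suffices to dominate, uniformly, the operators with symbols
\[
\sum_t\phi_t(2^{\lambda(t)+c}\xi),
\]
where $V+c\subset V\vee V$, the family $\{\phi_t\}$ is bounded in $\mathcal S$, and $\{i:|\zeta_i|\ge c_0\}$ is spanning on the support of each $\phi_t$.

\subsection{Decomposition into shifts}
Put $\zeta^0=-\zeta^1-\dots-\zeta^n$ and
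\[
\pi_i(\zeta)=\sum_{j=0}^n(\zeta_i^j)^2=-2\sum_{0\le j<j'\le n}\zeta_i^j\zeta_i^{j'},\qquad\Pi=\sum_{B'\text{ a base}}\ \prod_{i\in B'}\pi_i .
\]
Then $\Pi\gtrsim1$ on the support of $\phi_t$, so $\{\phi_t/\Pi\}$ is bounded in $\mathcal S$. Let $v=\lambda(t)+c$, and let $\Psi_t(x^0,\dots,x^n)$ be the kernel of the form with symbol $(\phi_t/\Pi)(2^v\xi)$. Expanding $\Pi$, we see that the kernel of the form with symbol $\phi_t(2^v\xi)$ is a fixed linear combination of kernels $\mathsf D\Psi_t$, where
\[
\mathsf D=\prod_{i\in B'}4^{v_i}\,\partial_{x_i^{j(i)}}\partial_{x_i^{j'(i)}},\qquad B'\text{ a base},\quad j(i)\ne j'(i).
\]

Use a smooth partition of unity in the differences $x^0-x^j$ to split $\Psi_t$ into pieces indexed by $\nu\in\N$. The $\nu$th piece is supported where $\max_{i,j}2^{-v_i-\nu a_i}|x_i^0-x_i^j|$ is at most $\frac14$ and, if $\nu\ge1$, is $\gtrsim1$. Split this piece further by a smooth partition of unity in $x^0$, subordinate to the doubles of the dyadic rectangles $R$ of scale $\lfloor v+\nu a\rfloor$. Apply $\mathsf D$ to each part, and call the result $b_R$.

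The kernel $b_R$ is supported in $(3R)^{n+1}$. By the rapid decay of $\Psi_t$,
\[
|b_R|+\sum_{i,j}|R_i|\,|\partial_{x_i^j}b_R|\lesssim2^{-\nu}|R|^{-n}.
\]
It satisfies (S3) for the singletons of $B'$, since for each $i\in B'$ it is a derivative in two different variables $x_i^j$.

Let $b_R^N$ be the conditional expectation of $b_R$ onto the dyadic intervals of length $2^{-N}|R_i|$ in all the variables $x_i^j$, and put $b_R^{-1}=0$. The difference $b_R^N-b_R^{N-1}$ has the same support and cancellation properties, and it is $\lesssim2^{-\nu-N}|R|^{-n}$. So our form is a sum over $\nu$ and $N$ of shifts of complexity $N$ and offset $c+\nu a$, with coefficients $O(2^{-\nu-N})$.

Since $a\in V$, the scales of all the rectangles $3R$ lie in a fixed neighbourhood $\Gamma$ of $V\vee V$. By Lemma \ref{lem:w}(a) and (d), $A_{\infty,V}\subset A_{\infty,\Gamma}$. Theorem \ref{thm:shift} with $\mu=1$, summed over $\nu$ and $N$, completes the proof of Theorem \ref{thm:RS}. \qed

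\section{Bilinear Calder\'on--Zygmund operators associated with Zygmund dilations}\label{sec:Z}

For Theorem \ref{thm:Z}(a), it suffices to show that $T$ is $Z$-dominated. Let $\Gamma=\{v\in\R^3:v_3\le v_1+v_2\}$, which is admissible. For $v\in\Gamma$,
\[
v=(v_1,v_3-v_1,v_3)\vee(v_3-v_2,v_2,v_3).
\]
Hence $A_{\infty,Z}\subset A_{\infty,\Gamma}$ by Lemma \ref{lem:w}(d). Fix $F_0,F_1,F_2\in A_{\infty,Z}$, take $\eta$ from Theorem \ref{thm:transfer} for $\Gamma$, and fix $\vartheta\in(2-\eta,2)$.

\subsection{Dyadic reductions}
We use the resolution at equal scales from \cite{HLMV,ALM}, without random grids. By the boundedness of $\Lambda$ on $(L^3)^3$,
\[
\Lambda(\vec f)=\sum_{s\in\Z}\big[\Lambda(E^1_{s-1}\vec f)-\Lambda(E^1_s\vec f)\big].
\]
Each bracket is a sum of three terms, in which one function carries $\Delta^1_s$. In each term, telescope in the same way in $t\in\Z$, using $\mathsf E_t:=E^2_tE^3_{s+t}$. We obtain nine sums
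\[
\sum_s\sum_t\Lambda(P_0f_0,P_1f_1,P_2f_2),
\]
indexed by $j,j'\in\{0,1,2\}$. In the first variable, $P_j$ acts as $\Delta^1_s$, and the other two operators act as $E^1_s$ or $E^1_{s-1}$. In the last two variables, $P_{j'}$ acts as $\mathsf E_{t-1}-\mathsf E_t$, and the other two act as $\mathsf E_t$ or $\mathsf E_{t-1}$.

Fix $j$ and $j'$. The $(s,t)$ term has the kernel
\[
\KK(x^0,x^1,x^2)=\Lambda(P_0\delta_{x^0},P_1\delta_{x^1},P_2\delta_{x^2}),
\]
where $\delta_x$ is the Dirac mass. After a Zygmund dilation we may take $s=t=0$. We call $x_1^j$, $x_2^{j'}$ and $x_3^{j'}$ the \emph{anchor} variables, and the other six variables \emph{free}. The integral of $\KK$ vanishes
\begin{enumerate}
\item[(C1)] in the first anchor variable, over any unit dyadic interval;
\item[(C2)] in the last two anchor variables, over any unit dyadic square;
\item[(C3)] in the two free variables of the first coordinate;
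\item[(C4)] in the four free variables of the last two coordinates.
\end{enumerate}
The last two properties are Definition \ref{def:BCZZ}(6). For $l\in\N^3$, put
\[
|l|=l_1+l_2+l_3,\qquad\omega(l)=2^{-\vartheta(l_3-l_1-l_2)_+}.
\]

\begin{lemma}\label{lem:K}
There is $\epsilon>0$ such that, if $1+\dd_i\simeq2^{l_i}$ for $i=1,2,3$, then
\[
|\KK|\lesssim4^{-|l|}\min\{2^{-\epsilon|l|},\omega(l)\}.
\]
\end{lemma}

\begin{proof}
The value of $\KK$ is a bounded linear combination of numbers $\Lambda(\one_{Q^0},\one_{Q^1},\one_{Q^2})$. Here $Q^0,Q^1,Q^2$ are dyadic Zygmund rectangles with sides $\frac12,\frac12,\frac14$, at bounded distance from $x^0,x^1,x^2$. We use the elementary estimate
\[
\int_{Q_i^0\times Q_i^1\times Q_i^2}\dd_i^{-2+\gamma}\lesssim2^{(-2+\gamma)l_i}.
\]
It holds for $\gamma>0$, and also for $\gamma>-1$ if the three intervals are not all equal.

Put $\tau=\min\{\theta,\delta/20\}$. Both $D_\vartheta$ and $D_\theta$ are bounded by the powers $\pm\tau$ of the ratio $\dd_1\dd_2/\dd_3$. Using $K$, or $K_I$ if the first intervals are all equal, we get
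\begin{equation}\label{eq:pm}
|\Lambda(\one_{Q^0},\one_{Q^1},\one_{Q^2})|\lesssim4^{-|l|}2^{\pm\tau(l_1+l_2-l_3)}.
\end{equation}
The sign $+$ is available if the third intervals are not all equal, and the sign $-$ if the second intervals are not all equal. If neither is available, then Definition \ref{def:BCZZ}(3) or (5) gives the bound $4^{-|l|}$. In all cases we have the bound $4^{-|l|}2^{\tau|l|}$.

Let $|l|$ be large. If $l_1\ge|l|/10$, we use the mean zero of $P_j\delta_{x^j}$ in the first variable and the H\"older condition for $K$ or $K_J$. This gains the factor $2^{-\delta l_1}\le2^{-2\tau|l|}$ in the same integrals. If $\min\{l_2,l_3\}\ge|l|/10$, the mean zero of $P_{j'}\delta_{x^{j'}}$ in the last two variables and the H\"older condition for $K$ or $K_I$ give the same gain. In the remaining case, one of $l_2,l_3$ exceeds $4|l|/5$. Then the favourable sign in \eqref{eq:pm} is available, and $|l_1+l_2-l_3|\ge|l|/2$. This proves the first bound with $\epsilon=\tau/2$.

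The second bound follows from the first unless $l_3-l_1-l_2$ is large. In that case two of the third intervals are far apart. If the first intervals are all equal, cut them into $N$ equal parts. By Definition \ref{def:BCZZ}(2), the $N$ diagonal triples contribute $O(N\cdot N^{-1-\theta})$, which tends to $0$ as $N\to\infty$. All other triples are given by $K$. So in every case $|\Lambda(\one_{Q^0},\one_{Q^1},\one_{Q^2})|\le\int_{Q^0\times Q^1\times Q^2}|K|$. Since $|K|\lesssim(\dd_1\dd_2)^{-2+\vartheta}\dd_3^{-2-\vartheta}$, this integral is $\lesssim4^{-|l|}\omega(l)$.
\end{proof}

\subsection{Decomposition into shifts}
We adapt the classical decomposition of molecules into atoms. For $u\in\N$, let $U_i^u$ be the indicator of the condition that both free variables of the $i$th coordinate lie in $3I$, where $I$ is the dyadic interval of length $2^u$ containing the $i$th anchor variable. Put $U_i^{-1}=0$. On the support of $U_i^u-U_i^{u-1}$ we have $1+\dd_i\simeq2^u$. Let
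\[
\A_i^ug=(9\cdot4^u)^{-1}U_i^u\int g ,
\]
where the integral is over these two free variables. Multiplication by $U_i^u$ and the operators $\A_i^u$ preserve (C1) and (C2). For $l\in\N^3$, define
\[
g_l=\big[(1-\A_1^{l_1})(U_1^{l_1}\KK)-(1-\A_1^{l_1-1})(U_1^{l_1-1}\KK)\big]\prod_{i=2,3}(U_i^{l_i}-U_i^{l_i-1}).
\]
Then $\KK=\sum_lg_l$, and each $g_l$ satisfies (C1)--(C3). We claim that
\begin{equation}\label{eq:gl}
|g_l|\lesssim4^{-|l|}\varphi(l),\qquad\varphi(l):=\min\{2^{-\epsilon|l|},\,(1+|l|)\omega(l)\}.
\end{equation}
By Lemma \ref{lem:K}, only the integrals of $U_1^{l_1}\KK$ and $U_1^{l_1-1}\KK$ need to be estimated. Summing the second bound of that lemma over the inner shells gives $4^{-l_2-l_3}(1+l_1)\omega(l)$, because $\omega$ is nondecreasing in $l_1$. By (C3), we may instead sum the first bound over the outer shells, which gives $4^{-l_2-l_3}2^{-\epsilon|l|}$. This proves \eqref{eq:gl}.

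Put $\A^{u,u'}=\A_2^u\A_3^{u'}$. By (C4), $\sum_{l_2,l_3}\A^{0,0}g_l=0$. Therefore $\KK=\sum_l(1-\A^{0,0})g_l$. We telescope first in the third coordinate:
\[
1-\A^{0,0}=(1-\A^{l_2,l_3})+\sum_{u=1}^{l_3}(\A^{l_2,u}-\A^{l_2,u-1})+\sum_{u=1}^{l_2}(\A^{u,0}-\A^{u-1,0}).
\]
This splits $(1-\A^{0,0})g_l$ into at most $1+|l|$ pieces. To the three kinds of pieces we assign, respectively,
\[
c=l,\qquad c=(l_1,l_2,u),\qquad c=(l_1,u,0).
\]
Each piece satisfies (C1)--(C4), is supported where $U_1^{c_1}U_2^{c_2}U_3^{c_3}=1$, and is $\lesssim4^{-|c|}\varphi(l)$. The order of the telescoping ensures that
\[
\mu:=2^{(c_3-c_1-c_2)_+}\le2^{(l_3-l_1-l_2)_+}.
\]

Restrict the anchor variables of a piece to a dyadic rectangle $R$ of scale $c$. We obtain a kernel supported in $(3R)^3$ and bounded by $C\varphi(l)|R|^{-2}$. It satisfies (S2) with $N=|l|+2$. It also satisfies (S3) for the sets $\{1\},\{2,3\}$: use (C3) or (C4) when the omitted index is that of the anchor, and (C1) or (C2) otherwise.

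Now undo the dilation and let $(s,t)$ vary. Each piece gives $C\varphi(l)$ times a shift of complexity $|l|+2$ and offset $c$. Enlarging the first side of $3R$ by the factor $\mu$ gives a member of $\B_\Gamma$. By Theorem \ref{thm:shift},
\[
|\Lambda(\vec f)|\lesssim\sum_{l\in\N^3}(1+|l|)^5\varphi(l)\,2^{(2-\eta)(l_3-l_1-l_2)_+}\int F_0F_1F_2 .
\]
With $\beta=(2-\eta)/\vartheta<1$, we have $\varphi(l)\le2^{-\epsilon(1-\beta)|l|}(1+|l|)\omega(l)^\beta$. So the series converges, and Theorem \ref{thm:Z}(a) is proved. \qed

\subsection{Proof of Theorem \ref{thm:Z}(b)}
Let $0<\vartheta<2$. Let $\psi\in C_c^\infty(\R)$ be odd, nonnegative on $[0,\infty)$, and equal to $1$ on $[1,8]$. In this subsection $\mu$ ranges over $\{16^i:i\in\N\}$. Put
\[
T(f_1,f_2)=\sum_\mu\mu^{-\vartheta}(\psi_\mu*f_1)(\psi_\mu*f_2),\qquad\psi_\mu(y)=\mu^{-1}\psi(y_1)\psi(y_2)\psi(y_3/\mu).
\]
The kernel of $T$ is a tensor product $\kappa\otimes\kappa\otimes\widetilde\kappa$ over the three coordinates. The factor $\kappa$ is smooth and supported where $\dd_i\lesssim1$. Moreover,
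\[
\Big|\int_{I\times I\times I}\kappa\Big|\lesssim\min\{|I|^3,1\},\qquad|\widetilde\kappa|+(1+\dd_3)|\nabla\widetilde\kappa|\lesssim(1+\dd_3)^{-2-\vartheta}.
\]
Both $\kappa$ and $\widetilde\kappa$ have integral zero in any two of their variables. These facts give all the conditions of Definition \ref{def:BCZZ}, with decay $\vartheta$, $\theta=\min\{1,\vartheta\}$ and $\delta=1$.

Our weights are variants of those in \cite{HLMV}. Let $J_0=[6,7]$, $J_1=[1,2]$ and $J_2=[3,4]$. Let $\rho_j(x_3)$ be the distance from $x_3$ to $\bigcup_\mu\bigcup_{i\ne j}\mu J_i$. Fix $\gamma\in(\vartheta/2,1)$ and put
\[
u_j=1+\Big(\frac{\rho_j(x_3)}{|x_1x_2|}\Big)^\gamma,\qquad\sigma_j=u_j\prod_{i\ne j}u_i^{-1/2}.
\]
For $R\in\B_Z$ we have $X:=\sup_R|x_1x_2|\ge|R_3|/4$. Since $\rho_j$ is $1$-Lipschitz,
\[
\langle u_j\rangle_R\lesssim1+\big(\sup_{R_3}\rho_j/X\big)^\gamma\lesssim1+\big(\inf_{R_3}\rho_j/X\big)^\gamma\le\inf_Ru_j .
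\]
It follows that $\prod_j\langle\sigma_j\rangle_R\lesssim1$. As $\sigma_0\sigma_1\sigma_2=1$, this says that $\vec w=(\sigma_1^{-2/3},\sigma_2^{-2/3})\in A_{(3,3),Z}$, with $w^{3/2}=\sigma_0$.

Let $S_0=[4,5]^2\times\mu J_0$, and $S_j=[1,2]^2\times\mu J_j$ for $j=1,2$. Then $\sigma_j\simeq\mu^\gamma$ on $S_j$. On $S_0$, all terms of $T(\one_{S_1},\one_{S_2})$ are nonnegative, and one of them equals $\mu^{-\vartheta}$. Hence
\[
\frac{\|T(\one_{S_1},\one_{S_2})w\|_{L^{3/2}}}{\|\one_{S_1}w_1\|_{L^3}\|\one_{S_2}w_2\|_{L^3}}\gtrsim\frac{\mu^{-\vartheta}\mu^{2(1+\gamma)/3}}{\mu^{2(1-2\gamma)/3}}=\mu^{2\gamma-\vartheta},
\]
which is unbounded. \qed

\section{Weighted compactness}\label{sec:cpt}

We prove Corollary \ref{cor:cpt}, following the idea of extrapolation of compactness \cite{COY,HL}. Write $\|\cdot\|_{\vec w}$ for the best constant in \eqref{eq:main}. By Lemma \ref{lem:w}(b) and the proof of Lemma \ref{lem:mw}, there is $q>1$ such that $\vec w^{\,q}=(w_1^q,\dots,w_n^q)$ lies in the same class as $\vec w$. Thus $\|T\|_{\vec w^{\,q}}<\infty$. Multilinear interpolation with change of weights, which is valid for $0<p<\infty$ \cite[Theorem 3.1]{COY}, gives
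\begin{equation}\label{eq:SW}
\|ST\|_{\vec w}\lesssim\|ST\|_{\vec1}^{1-1/q}\,\|ST\|_{\vec w^{\,q}}^{1/q}
\end{equation}
for linear operators $S$.

If $\one_{G_N}\to0$ locally in measure, then $\|\one_{G_N}T\|_{\vec1}\to0$ by unweighted compactness. By \eqref{eq:SW},
\begin{equation}\label{eq:small}
\|\one_{G_N}T\|_{\vec w}\to0 .
\end{equation}
So it suffices to prove the compactness of $\one_ET$ for $E=\{|x|\le N,\ N^{-1}\le w\le N\}$. On $E$ the weighted and unweighted $L^p$ norms are equivalent. By the Kolmogorov--Riesz theorem for $0<p<\infty$ \cite{Tsu}, we need only show that $\|\tau_h(\one_Eg)-\one_Eg\|_{L^p}\to0$ as $h\to0$, uniformly over $g=T(\vec f)$ with $\|f_jw_j\|_{L^{p_j}}\le1$. Here $\tau_hg=g(\cdot-h)$.

With $S_h=\one_{E\cap(E+h)}(\tau_h-1)$, we have
\[
\tau_h(\one_Eg)-\one_Eg=S_hg+\tau_h(\one_{E\setminus(E-h)}g)-\one_{E\setminus(E+h)}g .
\]
The last two terms tend to zero uniformly by \eqref{eq:small}. The function $S_hg$ is supported in $E$ and involves only values of $g$ on $E$, so $\|S_hT\|_{\vec w^{\,q}}$ is bounded in $h$. By unweighted compactness, $\|S_hT\|_{\vec1}\to0$. Hence $\|S_hT\|_{\vec w}\to0$ by \eqref{eq:SW}, and the proof is complete. \qed

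\begin{thebibliography}{99}

\bibitem{ALM} E. Airta, K. Li, and H. Martikainen, \emph{Zygmund dilations: bilinear analysis and commutator estimates}, arXiv:2301.13655.

\bibitem{CCLLYZ} M. Cao, J. Chen, Z. Li, F. Liao, K. Yabuta, and J. Zhang, \emph{A compact $T1$ theorem for Calder\'on--Zygmund operators associated with Zygmund dilations}, arXiv:2307.13932.

\bibitem{COY} M. Cao, A. Olivo, and K. Yabuta, \emph{Extrapolation for multilinear compact operators and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5011--5070.

\bibitem{CG} M. Christ and M. Goldberg, \emph{Vector $A_2$ weights and a Hardy--Littlewood maximal function}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1995--2002.

\bibitem{CF} A. C\'ordoba and R. Fefferman, \emph{A geometric proof of the strong maximal theorem}, Ann. of Math. \textbf{102} (1975), 95--100.

\bibitem{CMP} D. Cruz-Uribe, J.M. Martell, and C. P\'erez, \emph{Extrapolation from $A_\infty$ weights and applications}, J. Funct. Anal. \textbf{213} (2004), 412--439.

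\bibitem{FP} R. Fefferman and J. Pipher, \emph{Multiparameter operators and sharp weighted inequalities}, Amer. J. Math. \textbf{119} (1997), 337--369.

\bibitem{Fig} T. Figiel, \emph{Singular integral operators: a martingale approach}, Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. 158, Cambridge Univ. Press, 1990, 95--110.

\bibitem{FLM} B. Foster, K. Li, and H. Martikainen, \emph{Flag multiresolutions: $T1$, paraproducts and commutators}, arXiv:2609.38092.

\bibitem{HLP} P. Hagelstein, T. Luque, and I. Parissis, \emph{Tauberian conditions, Muckenhoupt weights, and differentiation properties of weighted bases}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7999--8032.

\bibitem{HL} T. Hyt\"onen and S. Lappas, \emph{Extrapolation of compactness on weighted spaces}, Rev. Mat. Iberoam. \textbf{39} (2023), 91--122.

\bibitem{HLMV} T. Hyt\"onen, K. Li, H. Martikainen, and E. Vuorinen, \emph{Multiresolution analysis and Zygmund dilations}, arXiv:2203.15777.

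\bibitem{JT} B. Jawerth and A. Torchinsky, \emph{The strong maximal function with respect to measures}, Studia Math. \textbf{80} (1984), 261--285.

\bibitem{LOPTT} A.K. Lerner, S. Ombrosi, C. P\'erez, R.H. Torres, and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{220} (2009), 1222--1264.

\bibitem{LMV} K. Li, H. Martikainen, and E. Vuorinen, \emph{Genuinely multilinear weighted estimates for singular integrals in product spaces}, Adv. Math. \textbf{393} (2021), 108099.

\bibitem{Mar} H. Martikainen, \emph{The Zygmund conjecture and the geometry of multiparameter maximal operators}, arXiv:2609.23895.

\bibitem{Muc} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{NW} A. Nagel and S. Wainger, \emph{$L^2$ boundedness of Hilbert transforms along surfaces and convolution operators homogeneous with respect to a multiple parameter group}, Amer. J. Math. \textbf{99} (1977), 761--785.

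\bibitem{Per} C. P\'erez, \emph{Weighted norm inequalities for general maximal operators}, Publ. Mat. \textbf{35} (1991), 169--186.

\bibitem{RS} F. Ricci and E.M. Stein, \emph{Multiparameter singular integrals and maximal functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 637--670.

\bibitem{Sol} A.A. Solyanik, \emph{On halo functions for differentiation bases}, Math. Notes \textbf{54} (1993), 1241--1245.

\bibitem{Tsu} M. Tsuji, \emph{On the compactness of space $L^p$ $(p>0)$ and its application to integral equations}, Kodai Math. Sem. Rep. \textbf{3} (1951), 33--36.

\end{thebibliography}

\end{document}
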